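\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\tos}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\graph}{Gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Linear maximal monotone operators on $\ell^\infty$\\ are of type (D)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Borwein asked whether there is a non-reflexive Banach space on which all
maximal monotone operators are of type (D). For single-valued linear
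operators, continuous or not, we show that the answer is yes: $\ell^\infty$,
$L^\infty[0,1]$ and all von Neumann algebras have this property, although no
separable non-reflexive space has it. A $C(K)$ space or a $C^*$-algebra has
the property if and only if it contains no complemented copy of $c_0$.

\medskip
\noindent keywords: maximal monotone, type (D), unbounded linear operator,
Grothendieck space, L-embedded space, weak compactness.
\end{abstract}

\section{Introduction}

Banach spaces are real, and complex spaces are regarded as real ones. We view
a Banach space $X$ as a subspace of $X^{**}$ and write $\inner{\cdot}{\cdot}$
for all duality products. An operator $T:X\tos X^*$ is determined by its graph
$\graph(T)\subset X\times X^*$. A pair $(x^{**},x^*)\in X^{**}\times X^*$ is
\emph{monotonically related} to $T$ if
\[
\inner{x^*-y^*}{x^{**}-y}\geq 0,\qquad\forall (y,y^*)\in\graph(T).
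\]
The operator $T$ is \emph{monotone} if all points of its graph are
monotonically related to it. It is \emph{maximal monotone} if, in addition, no
other point of $X\times X^*$ is.

We call $T$ a \emph{linear relation} if its graph is a linear subspace. The
term \emph{linear operator} is reserved for single-valued linear relations,
which need not be continuous or everywhere defined. \emph{Bounded operators}
are linear, continuous and everywhere defined. A linear operator $T$ is
\emph{skew} if $\inner{x}{Tx}=0$ on $\dom(T)$. A maximal monotone linear
operator has dense domain, because $(0,x^*)$ is monotonically related to it
whenever $x^*$ vanishes on the domain. The theory of these operators on
non-reflexive spaces was developed by Phelps and Simons~\cite{PS}.

\begin{definition}
A maximal monotone operator $T:X\tos X^*$ is of \emph{type (D)}~\cite{Go71} if
each pair in $X^{**}\times X^*$ monotonically related to $T$ is the
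weak$^*\times$norm limit of a bounded net in $\graph(T)$. The space $X$ is of
\emph{type (D)}~\cite{Bor} if all maximal monotone operators on $X$ are of
type (D). We say that $X$ is \emph{linearly of type (D)} if all maximal
monotone linear operators on $X$ are of type (D).
\end{definition}

By results of Simons~\cite{Si} and of Marques Alves and
Svaiter~\cite[Theorem~4.4]{MS}, a maximal monotone operator $T$ is of type (D)
if and only if
\begin{equation}\label{eq:NI}
\inf_{(y,y^*)\in\graph(T)}\inner{x^*-y^*}{x^{**}-y}\leq 0,
\qquad\forall (x^{**},x^*)\in X^{**}\times X^*.
\end{equation}

A Banach space $X$ is a \emph{Grothendieck space} if weak$^*$ convergent
sequences in $X^*$ converge weakly. Examples are $\ell^\infty$,
$L^\infty[0,1]$, von Neumann algebras~\cite{Pf94}, and their quotients;
see~\cite{GK}. A Banach space $W$ is \emph{L-embedded} if
$W^{**}=W\oplus W_s$ for a subspace $W_s$ such that $\|w+s\|=\|w\|+\|s\|$ for
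all $w\in W$ and $s\in W_s$. Examples are $L^1$ spaces and preduals of von
Neumann algebras, hence the duals of $C(K)$ spaces and of
$C^*$-algebras~\cite[Chapter~IV]{HWW}. We call a Banach space
\emph{L-embeddable} if it is isomorphic to a closed subspace of an L-embedded
space. We shall use the following known facts.
\begin{itemize}
\item[(F1)] If $Y$ is L-embeddable and $M\subset Y$ is bounded but not
relatively weakly compact, then there is a bounded operator $U:Y\to\ell^1$
such that $U(M)$ is not relatively weakly compact. This is Pfitzner's
theorem~\cite{Pf93} that L-embedded spaces have Pe{\l}czy\'nski's property
(V$^*$).
\item[(F2)] L-embeddable spaces are weakly sequentially
complete~\cite[Theorem~IV.2.2]{HWW}.
\item[(F3)] $X$ is a Grothendieck space if and only if $X^*$ is weakly
sequentially complete and $X$ has no quotient isomorphic to $c_0$ (R\"abiger;
see~\cite[Section~3.1]{GK}).
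\end{itemize}

The first non-type (D) operators were bounded skew operators, found by
Gossez~\cite{Go72} on $\ell^1$ and by Fitzpatrick and Phelps~\cite{FP} on
$L^1[0,1]$. Bauschke and Borwein~\cite{BB} showed that a Banach lattice
carries a bounded linear example exactly when it contains a complemented copy
of $\ell^1$. Borwein~\cite[\S4]{Bor} asked whether some non-reflexive space is
of type (D), and suggested the spaces without $\ell^1$ as candidates. Bueno
and Svaiter~\cite{BS} refuted this suggestion with an \emph{unbounded} skew
linear operator on $c_0$, a space with no bounded linear example. They also
transferred their operator to every space containing $c_0$. Bauschke, Borwein,
Wang and Yao~\cite{BBWY1} added the spaces containing the James space or its
dual. More recently, Yang~\cite{Ya} showed that Rockafellar's sum theorem
fails on every space having $c_0$ or $\ell^1$ as a subspace or a quotient; see
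also~\cite{Bot}.

The transfer from a proper subspace always produces a multivalued operator. In
this paper we show that this cannot be avoided within the linear theory. The
space $\ell^\infty$ contains $c_0$, $\ell^1$ and every other separable space,
and yet it is linearly of type (D). Our main result, Theorem~\ref{th:main},
states that if $X^*$ is L-embeddable, then
\[
X\text{ is linearly of type (D)}\quad\Longleftrightarrow\quad
X\text{ is a Grothendieck space}.
\]
As far as we know, this gives the first non-reflexive spaces which are
linearly of type (D). For $C(K)$ spaces and $C^*$-algebras it says that the
only obstruction is a complemented copy of $c_0$. The proof also shows that on
$\ell^1$ and $L^1[0,1]$ every maximal monotone linear relation with norm dense
range is of type (D).

Section~\ref{sec:neg} contains the counterexamples. They cover all spaces with
a separable non-reflexive quotient, and they show in passing that Borwein's
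question has a negative answer when multivalued operators are allowed. They
also cover the Grothendieck space $\ell^2(\ell^\infty)$. Thus the hypothesis
on $X^*$ cannot be dropped, and we do not claim a classification of all Banach
spaces. The positive result is proved in Sections~\ref{sec:wc}
and~\ref{sec:pos}.

\section{Non-type (D) linear operators}\label{sec:neg}

The matrix of Gossez's operator on $\ell^1$ has entries $\sign(n-k)$. To
produce a counterexample it is enough to find this matrix inside a densely
defined skew operator.

\begin{lemma}\label{lem:gossez}
Let $S$ be a densely defined skew linear operator from $X$ to $X^*$. Suppose
that $x_n\in\dom(S)$, that $(x_n)$ and $(Sx_n)$ are bounded, and that
\begin{equation}\label{eq:sign}
\inner{x_k}{Sx_n}=\sign(n-k),\qquad k,n\in\N.
\end{equation}
Then $S$ extends to a maximal monotone linear operator which is not of type
(D). Moreover, $(Sx_n)$ has no weakly convergent subsequence.
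\end{lemma}

\begin{proof}
By Zorn's Lemma, $S$ has an extension $T$ which is maximal among monotone
linear relations. If $(x,x^*)\in X\times X^*$ is monotonically related to $T$,
then $\graph(T)+\R(x,x^*)$ is monotone by homogeneity, and so
$(x,x^*)\in\graph(T)$. Thus $T$ is maximal monotone. If
$(0,x^*)\in\graph(T)$, then $t\inner{y}{x^*}=\inner{y}{Sy+tx^*}\geq0$ for all
$y\in\dom(S)$ and $t\in\R$, whence $x^*=0$. Thus $T$ is single-valued.

For $y\in\dom(T)$, the function $t\mapsto\inner{y+tx_n}{Ty+tSx_n}$ is affine
and nonnegative on $\R$. Its slope must vanish, that is,
\[
\inner{y}{Sx_n}+\inner{x_n}{Ty}=0.
\]
Let $x^{**}\in X^{**}$ and $x^*\in X^*$ be the weak$^*$ limits of $(x_n)$ and
$(Sx_n)$ along a free ultrafilter. Then
$\inner{y}{x^*}+\inner{Ty}{x^{**}}=0$. By \eqref{eq:sign} we have
$\inner{x_k}{x^*}=1$ for all $k$, so $\inner{x^*}{x^{**}}=1$. Consequently
\[
\inner{x^*-Ty}{x^{**}-y}=1+\inner{y}{Ty}\geq1,\qquad\forall y\in\dom(T),
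\]
and \eqref{eq:NI} fails.

If a subsequence of $(Sx_n)$ had a weak limit $f$, the same computation would
give $\inner{f}{x^{**}}=1$. This is impossible, since
$\inner{Sx_n}{x^{**}}=-1$ for every $n$.
\end{proof}

The next construction uses the triangular sequences of James~\cite{Ja}.
Related operators, defined from suitable Schauder bases, appear
in~\cite{BBWY1}.

\begin{proposition}\label{pro:quot}
If $X$ has a separable non-reflexive quotient, then $X$ carries an operator
$S$ as in Lemma~\ref{lem:gossez}. In particular, $X$ is not linearly of type
(D).
\end{proposition}

\begin{proof}
Let $\pi:X\to Y$ be a bounded surjection onto a separable non-reflexive space.
Fix a dense sequence $(d_n)$ in $Y$ and $y^{**}\in Y^{**}$ with
$\dist(y^{**},Y)>1$. We choose $f_n\in Y^*$ and $y_n\in Y$ by induction. Let
$F$ be the span of $d_1,\dots,d_n,y_1,\dots,y_{n-1}$. The norm of $y^{**}$ on
$F^\perp$ is $\dist(y^{**},F)>1$. Hence there is $f_n\in F^\perp$ with
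$\|f_n\|\leq1$ and $\inner{f_n}{y^{**}}=1$. By Helly's lemma there is $y_n$
with $\|y_n\|\leq\|y^{**}\|+1$ and $f_m(y_n)=1$ for all $m\leq n$.

Put $g_m=f_m\circ\pi$, and take a bounded sequence $(x_n)$ in $X$ with
$\pi x_n=y_n$. Then $g_m(x_n)$ equals $1$ for $m\leq n$ and $0$ for $m>n$. The
subspace
\[
D=\{x\in X\;|\;g_m(x)=0\text{ for all large }m\}
\]
contains each $x_n$ and each set $\pi^{-1}(d_n)$. Since $\pi$ is open, $D$ is
dense. The formula
\[
Sx=\sum_{m=1}^\infty\big(g_{m+1}(x)\,g_m-g_m(x)\,g_{m+1}\big),\qquad x\in D,
\]
involves only finite sums and defines a skew linear operator. We have
$Sx_n=g_1-g_n-g_{n+1}$, so $(Sx_n)$ is bounded and \eqref{eq:sign} holds.
\end{proof}

\begin{corollary}\label{cor:sep}
A separable Banach space is linearly of type (D) if and only if it is
reflexive. An arbitrary Banach space is of type (D) if and only if it is
reflexive.
\end{corollary}

\begin{proof}
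Reflexive spaces are of type (D) by maximality, so the first statement follows
from Proposition~\ref{pro:quot}. A non-reflexive space has a separable
non-reflexive closed subspace, and by~\cite[Theorem~2.3]{BS} a space is not of
type (D) if one of its closed subspaces is not. This gives the second
statement.
\end{proof}

Separable quotients of Grothendieck spaces are reflexive, so
Proposition~\ref{pro:quot} does not apply to them. Some of these spaces carry
counterexamples for a different reason.

\begin{proposition}\label{pro:l2}
The $\ell^2$-sum $X=\ell^2(\ell^\infty)$ of countably many copies of
$\ell^\infty$ is a Grothendieck space which is not linearly of type (D).
\end{proposition}

\begin{proof}
A bounded sequence in $X^*=\ell^2((\ell^\infty)^*)$ is weakly null as soon as
each of its coordinates is. Hence $X$ inherits the Grothendieck property from
$\ell^\infty$.

The dual of the separable space $C_0(\R)$ embeds isometrically in
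$\ell^\infty$. The images $(w_s)_{s\in\R}$ of the Dirac measures satisfy
$\|\sum a_sw_s\|=\sum|a_s|$ for all finite sums. Let $w_{k,s}\in X$ be the
vector $w_s$ placed in the $k$-th coordinate. Let $X_k$ consist of the vectors
supported on the first $k$ coordinates, with $X_0=\{0\}$. The unit ball of
$X_{k-1}$ has at most continuum many points, so we may list it, with
repetitions allowed, as $(u_{k,s})_{s\in\R}$. Define
\[
y_{k,s}=u_{k,s}+\tfrac1k\,w_{k,s},\qquad k\geq1,\ s\in\R,
\]
and let $D$ be the span of these vectors. A point of the unit ball of $X_j$ is
within $1/k$ of $D$ for every $k>j$. Hence $D$ is dense.

There are constants $C_k$ such that, for all finite sums,
\begin{equation}\label{eq:levels}
\sum_{j\leq k}\sum_s|a_{j,s}|\leq
C_k\Big\|\sum_{j\leq k}\sum_s a_{j,s}y_{j,s}\Big\|.
\end{equation}
Indeed, let $z$ be the vector on the right. Its $k$-th coordinate shows that
$\sum_s|a_{k,s}|\leq k\|z\|$. Since $\|y_{k,s}\|\leq2$, the terms with $j<k$
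add up to a vector of norm at most $(1+2k)\|z\|$. Now \eqref{eq:levels}
follows by induction on $k$. In particular, the $y_{k,s}$ are linearly
independent.

We choose $f_{k,s}\in X^*$, by induction on $k$, so that
$\sup_s\|f_{k,s}\|<\infty$ and, for all $s,t\in\R$ and $j<k$,
\[
\inner{y_{k,t}}{f_{k,s}}=\sign(s-t),\qquad
\inner{y_{j,t}}{f_{k,s}}=-\inner{y_{k,s}}{f_{j,t}}.
\]
This is possible by \eqref{eq:levels} and the Hahn--Banach Theorem, because at
step $k$ the prescribed values are bounded uniformly in $j,s,t$. The linear
operator defined on $D$ by $Sy_{k,s}=f_{k,s}$ is skew, and
Lemma~\ref{lem:gossez} applies with $x_n=y_{1,n}$.
\end{proof}

\section{A weak compactness theorem}\label{sec:wc}

Throughout this section, $X$ is a Grothendieck space with L-embeddable dual,
$E$ is a Banach space, and $P:E\to X$ is a bounded operator with dense range.
In the application $E$ will be the graph of a monotone operator, and we shall
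have no information on its geometry.

Essentially the same class of spaces was used by Berm\'udez and
Kalton~\cite{BK} to study operators with dense range. The first part of
Lemma~\ref{lem:taub} is the known fact that $P^*$ is tauberian, and the first
part of Lemma~\ref{lem:unif} is close to their results.
Lemma~\ref{lem:select} is a variant of the usual construction of
$\ell^1$-sequences in L-embedded spaces; compare~\cite{HWW,KPS}. We prove all
of them in the form we need.

\begin{lemma}\label{lem:taub}
\begin{enumerate}
\item If $(\mu_n)$ is bounded in $X^*$ and $(P^*\mu_n)$ converges weakly, then
$(\mu_n)$ converges weakly. Its limit is $0$ if $P^*\mu_n\to0$. Hence a
bounded set $M\subset X^*$ is relatively weakly compact whenever $P^*(M)$ is.
\item For each bounded operator $U:X^*\to\ell^1$ and each $\eps>0$ there is
$C>0$ such that
\[
\|U\mu\|\leq\eps\|\mu\|+C\|P^*\mu\|,\qquad\forall\mu\in X^*.
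\]
\end{enumerate}
\end{lemma}

\begin{proof}
In item 1, the bounded sequence $(\mu_n)$ converges pointwise on the dense set
$P(E)$. So it converges weak$^*$, and therefore weakly. If $P^*\mu_n\to0$, the
limit vanishes on $P(E)$. The statement on $M$ follows from the
Eberlein--\v{S}mulian Theorem.

If item 2 fails, there are unit vectors $\mu_n$ with
$\|U\mu_n\|>\eps+n\|P^*\mu_n\|$. Then $P^*\mu_n\to0$, so $(\mu_n)$ is weakly
null. The Schur property of $\ell^1$ gives $\|U\mu_n\|\to0$, a contradiction.
\end{proof}

If $Y$ is a closed subspace of a Banach space $W$, we identify $Y^{**}$ with
$Y^{\perp\perp}\subset W^{**}$. For $w\in W$ and $\xi\in Y^{**}$ we have
$\dist(w,Y)=\dist(w,Y^{\perp\perp})\leq\|w-\xi\|$. Therefore
\begin{equation}\label{eq:dist}
\dist(\xi,Y)\leq2\dist(\xi,W),\qquad\forall\xi\in Y^{**}.
\end{equation}

\begin{lemma}\label{lem:select}
For each L-embeddable space $Y$ there is $c>0$ with the following property.
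Let $d>0$, and let $M_1,M_2,\dots$ be bounded subsets of $Y$. Suppose that the
weak$^*$ closure of each $M_n$ in $Y^{**}$ contains a point $\xi_n$ with
$\dist(\xi_n,Y)\geq d$. Then there are $v_n\in M_n-M_n$ such that, for all
finite sums,
\begin{equation}\label{eq:lower}
\Big\|\sum a_nv_n\Big\|\geq c\,d\sum|a_n|.
\end{equation}
\end{lemma}

\begin{proof}
An equivalent norm on $Y$ changes only the constant $c$. So we may assume that
$Y$ is a subspace of an L-embedded space $W$. Write $\xi_n=w_n+s_n$ with
$w_n\in W$ and $s_n\in W_s$. By \eqref{eq:dist}, $\|s_n\|\geq d/2$.

Fix $n$, a finite-dimensional subspace $F\subset W$ and $\theta\in(0,1)$. We
claim that some $y\in M_n$ satisfies
\begin{equation}\label{eq:step}
\|f+t(y-w_n)\|\geq\theta\big(\|f\|+|t|d/2\big),\qquad\forall f\in F,\ t\in\R.
\end{equation}
It suffices to consider the compact set $\Sigma$ of pairs $(f,t)$ with
$\|f\|+|t|d/2=1$. On $\Sigma$ we have
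\[
\|f+t(\xi_n-w_n)\|=\|f\|+|t|\,\|s_n\|\geq1.
\]
The norm of $W^{**}$ is weak$^*$ lower semicontinuous. Hence, given a finite
subset of $\Sigma$, there is $y\in M_n$ for which the left side of
\eqref{eq:step} exceeds $(1+\theta)/2$ on that subset. This left side is
Lipschitz in $(f,t)$, uniformly for $y\in M_n$. Taking the finite subset to be
a sufficiently fine net of $\Sigma$ proves the claim.

Apply the claim successively with $n=1,1,2,2,3,3,\dots$. At each step let $F$
be the span of the vectors $y-w_m$ obtained at the earlier steps, and use
values of $\theta$ whose infinite product is at least $1/2$. We get
$y_n,y_n'\in M_n$ such that
\[
\Big\|\sum\big(a_n(y_n-w_n)+a_n'(y_n'-w_n)\big)\Big\|\geq
\frac d4\sum\big(|a_n|+|a_n'|\big).
\]
The choice $a_n'=-a_n$ gives \eqref{eq:lower} for $v_n=y_n-y_n'$, with
$c=1/2$.
\end{proof}

In item 2 of the next lemma it is essential that $\kappa$ does not depend on
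$\sup_n\|\mu_n\|$.

\begin{lemma}\label{lem:unif}
There are $\delta,\kappa>0$, depending only on $X$ and $P$, with the following
properties.
\begin{enumerate}
\item $\|P^*|_Y\|\geq\delta$ for each non-reflexive closed subspace
$Y\subset X^*$.
\item Let $(\varphi_n)$ be a weakly Cauchy sequence in $E^*$, with weak$^*$
limit $\Phi\in E^{***}$, and let $\eps>0$. If there is a bounded sequence
$(\mu_n)$ in $X^*$ such that $\|\varphi_n-P^*\mu_n\|\leq\eps$ for all $n$,
then
\[
\dist(\Phi,E^*)\leq\kappa\,\eps.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the constant of Lemma~\ref{lem:select} for $X^*$. Suppose that
there are non-reflexive closed subspaces $Y_n\subset X^*$ with
$\|P^*|_{Y_n}\|\to0$. By Riesz's Lemma, the unit ball of $Y_n^{**}$ contains a
point at distance at least $1/2$ from $Y_n$. By \eqref{eq:dist}, this point is
at distance at least $1/4$ from $X^*$. Goldstine's Theorem allows us to apply
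Lemma~\ref{lem:select} to the unit balls of the $Y_n$. We obtain $v_n\in Y_n$
with $\|v_n\|\leq2$, all of whose convex combinations have norm at least
$c/4$. But $P^*v_n\to0$, so $(v_n)$ is weakly null by Lemma~\ref{lem:taub}.
This contradicts Mazur's Theorem and proves item 1.

For item 2, let $\xi\in X^{***}$ be a weak$^*$ cluster point of $(\mu_n)$ and
put $d=\dist(\xi,X^*)$. Then $\|\Phi-P^{***}\xi\|\leq\eps$, and so
\begin{equation}\label{eq:Phi}
\dist(\Phi,E^*)\leq\eps+\|P\|\,d.
\end{equation}
We show that $d\leq3\eps/(c\delta)$. We may assume that $d>0$.
Lemma~\ref{lem:select}, applied to $M_n=\{\mu_m\;|\;m\geq n\}$, gives indices
$p_n,q_n\geq n$ such that the vectors $v_n=\mu_{p_n}-\mu_{q_n}$ satisfy
\eqref{eq:lower}. The sequence $(\varphi_{p_n}-\varphi_{q_n})$ is weakly null.
By Mazur's Theorem it has infinitely many convex combinations of norm at most
$\eps$, taken over pairwise disjoint finite sets of indices. Let
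$u_1,u_2,\dots$ be the corresponding convex combinations of the $v_n$. They
form a bounded sequence, and
\[
\|P^*u_k\|\leq3\eps,\qquad\Big\|\sum a_ku_k\Big\|\geq c\,d\sum|a_k|.
\]
Their closed span $Y$ is therefore isomorphic to $\ell^1$, and
$\|P^*|_Y\|\leq3\eps/(cd)$. Item 1 yields $d\leq3\eps/(c\delta)$. In view of
\eqref{eq:Phi}, we can take $\kappa=1+3\|P\|/(c\delta)$.
\end{proof}

\begin{theorem}\label{th:wc}
Let $X$ be a Grothendieck space with L-embeddable dual, and let $E$ be a
Banach space. Let $P:E\to X$ and $Q:E\to X^*$ be bounded operators such that
$P$ has dense range and $\inner{Pe}{Qe}\geq0$ for all $e\in E$. Then $Q$ is
weakly compact.
\end{theorem}

\begin{proof}
We may assume that $\|Q\|\leq1$. The bilinear form
$\inner{Pe}{Qe'}+\inner{Pe'}{Qe}$ on $E$ is bounded, symmetric and positive
semidefinite. Dividing by its null space and completing, we obtain a Hilbert
space $H$, with inner product $(\cdot|\cdot)$, and a bounded operator
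$R:E\to H$ with dense range such that
\begin{equation}\label{eq:R}
\inner{Pe}{Qe'}+\inner{Pe'}{Qe}=(Re|Re'),\qquad\forall e,e'\in E.
\end{equation}
Taking the supremum of $|\inner{Pe'}{Qe}|$ over $\|e'\|\leq1$, we find that
\begin{equation}\label{eq:PQ}
\|P^*Qe\|\leq\|Pe\|+\|R\|\,\|Re\|,\qquad\forall e\in E.
\end{equation}

Suppose that $Q$ is not weakly compact. By (F1) there is a bounded operator
$U:X^*\to\ell^1$ such that $UQ$ is not weakly compact. Define $V:c_0\to E^*$
by $\inner{e}{Va}=\inner{a}{UQe}$. The restriction of $V^*$ to $E$ is $UQ$, so
$V$ is not weakly compact, by Gantmacher's Theorem. Choose $(a_n)$ in the unit
ball of $c_0$ such that the sequence $\varphi_n=Va_n$ has no weakly convergent
subsequence. After passing to a subsequence, $(a_n)$ converges coordinatewise
and is thus weakly Cauchy. Then $(\varphi_n)$ is weakly Cauchy, and its
weak$^*$ limit $\Phi\in E^{***}$ satisfies
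\begin{equation}\label{eq:far}
\dist(\Phi,E^*)>0.
\end{equation}

Now let $\eps>0$. By item 2 of Lemma~\ref{lem:taub} and \eqref{eq:PQ}, there
is $C>0$ such that, for all $n$ and all $e\in E$,
\[
|\varphi_n(e)|\leq\|UQe\|\leq\eps\|e\|+C\|Pe\|+C\|Re\|.
\]
Give $E\times X\times H$ the norm $\eps\|e\|+C\|x\|+C\|h\|$. By the
Hahn--Banach Theorem, the functional $(e,Pe,Re)\mapsto\varphi_n(e)$ extends to
this space with norm at most $1$. Thus there are $\rho_n\in E^*$,
$\mu_n\in X^*$ and $h_n\in H$ with
\[
\varphi_n=\rho_n+P^*\mu_n+R^*h_n,\qquad
\|\rho_n\|\leq\eps,\quad\|\mu_n\|\leq C,\quad\|h_n\|\leq C.
\]
Along a subsequence, $(h_n)$ converges weakly to some $h\in H$. Along that
subsequence, $\varphi_n-R^*h_n$ is weakly Cauchy with weak$^*$ limit
$\Phi-R^*h$, and it stays within $\eps$ of $P^*\mu_n$. Since $R^*h\in E^*$,
Lemma~\ref{lem:unif} gives
\[
\dist(\Phi,E^*)=\dist(\Phi-R^*h,E^*)\leq\kappa\,\eps.
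\]
Neither $\Phi$ nor $\kappa$ depends on $\eps$, so this contradicts
\eqref{eq:far}.
\end{proof}

\section{Spaces which are linearly of type (D)}\label{sec:pos}

We now pass from weak compactness to type (D). In the next two lemmas $X$ is
an arbitrary Banach space and $T:X\tos X^*$ is a maximal monotone linear
relation. Its graph $E=\graph(T)$ is closed in $X\times X^*$. Let $P:E\to X$
and $Q:E\to X^*$ be the coordinate projections. Since $\inner{Pe}{Qe}\geq0$,
there are a Hilbert space $H$ and a bounded operator $R:E\to H$ with dense
range satisfying \eqref{eq:R}. Define
\begin{align*}
Z&=\{(x^{**},x^*,h)\in X^{**}\times X^*\times H\;|\;
   Q^*x^{**}+P^*x^*=R^*h\},\\
Z_0&=\{(x^{**},x^*,h)\in Z\;|\;x^{**}\in X\},\\
N&=\{(Pe,Qe,Re)\;|\;e\in E\}.
\end{align*}
We regard $X^{**}\times X^*\times H$ as the dual of $X^*\times X\times H$.
Then $Z$ is weak$^*$ closed, and \eqref{eq:R} shows that $N\subset Z_0$. For
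$z=(x^{**},x^*,h)\in Z$ put
\[
q(z)=\tfrac12\|h\|^2-\inner{x^*}{x^{**}}.
\]
From the definition of $Z$ and the identity
$\inner{Pe}{Qe}=\frac12\|Re\|^2$ we obtain
\begin{equation}\label{eq:square}
\inner{x^*-Qe}{x^{**}-Pe}=\tfrac12\|Re-h\|^2-q(z),
\qquad\forall z\in Z,\ e\in E.
\end{equation}

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item If $(x^{**},x^*)$ is monotonically related to $T$, then
$(x^{**},x^*,h)\in Z$ for some $h\in H$.
\item If $q\geq0$ on $Z$, then $T$ is of type (D).
\item We have $q\geq0$ on $Z_0$, and $Z_0$ is weak$^*$ dense in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(x^{**},x^*)$ be monotonically related to $T$. The functional
$\lambda=Q^*x^{**}+P^*x^*$ on $E$ satisfies
$\lambda(e)\leq\inner{x^*}{x^{**}}+\frac12\|Re\|^2$. It is thus bounded on the
set $\{e\;|\;\|Re\|\leq1\}$, and the Riesz representation theorem gives
$\lambda=R^*h$ for some $h\in H$. This is item 1.

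For such a pair, \eqref{eq:square} and the density of $R(E)$ show that the
infimum in \eqref{eq:NI} equals $-q(x^{**},x^*,h)$. For all other pairs that
infimum is negative. This proves item 2.

Suppose that $z=(x,x^*,h)\in Z_0$ and $q(z)\leq0$. By \eqref{eq:square}, the
pair $e=(x,x^*)$ is monotonically related to $T$, so $e\in E$. For this $e$,
\eqref{eq:square} reads $0=\frac12\|Re-h\|^2-q(z)$. Hence $q(z)=0$ and $h=Re$.
We have shown that $q\geq0$ on $Z_0$, and that the zeros of $q$ in $Z_0$ lie
in $N$.

Finally, every weak$^*$ continuous functional on $X^{**}\times X^*\times H$
can be written as
\[
\Lambda(x^{**},x^*,h)=\inner{y^*}{x^{**}}+\inner{y}{x^*}-(g|h)
\]
for some $z'=(y,y^*,g)\in X\times X^*\times H$. Assume that $\Lambda$ vanishes
on $Z_0$. Its vanishing on $N$ means precisely that $z'\in Z_0$. Therefore
$0=\Lambda(z')=-2q(z')$, and so $z'\in N$. By the definition of $Z$, it
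follows that $\Lambda$ vanishes on $Z$. The Hahn--Banach Theorem now gives the
density in item 3.
\end{proof}

The density in item 3 need not be realized by bounded nets. We deal with this
by means of the Krein--\v{S}mulian Theorem.

\begin{lemma}\label{lem:crit}
\begin{enumerate}
\item If the coordinate projection $Z\to X^*$ is weakly compact, then $T$ is
of type (D).
\item If the coordinate projection $Z\to X^{**}$ is weakly compact, then every
pair in $X^{**}\times X^*$ monotonically related to $T$ belongs to
$\graph(T)$. In particular, $T$ is of type (D).
\end{enumerate}
\end{lemma}

\begin{proof}
Assume the hypothesis of item 1. By Lemma~\ref{lem:Z} and Zorn's Lemma, there
is a linear subspace $M$ of $Z$ which is maximal among those that contain
$Z_0$ and on which $q\geq0$. Let $M'$ be the union of the weak$^*$ closures of
the bounded subsets of $M$. It is a linear subspace, and
$M\subset M'\subset Z$.

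Take $z=(x^{**},x^*,h)\in M'$ and a bounded net $z_i=(x_i^{**},x_i^*,h_i)$ in
$M$ converging weak$^*$ to $z$. The $x_i^*$ lie in a weakly compact subset of
$X^*$, on which the weak and weak$^*$ topologies agree. Hence
\[
\big(\inner{x^*}{x_i^{**}},\,x_i^*,\,h_i\big)\longrightarrow
\big(\inner{x^*}{x^{**}},\,x^*,\,h\big)
\]
weakly in $\R\times X^*\times H$. The left side depends linearly on $z_i$. By
Mazur's Theorem, there is a bounded sequence $z_n=(x_n^{**},x_n^*,h_n)$ of
convex combinations of the $z_i$ for which this convergence holds in norm.
Then
\[
0\leq q(z_n)=\tfrac12\|h_n\|^2-\inner{x^*}{x_n^{**}}
-\inner{x_n^*-x^*}{x_n^{**}}\longrightarrow q(z).
\]
So $q\geq0$ on $M'$, and maximality gives $M'=M$. By the Krein--\v{S}mulian
Theorem, $M$ is weak$^*$ closed. Since it contains $Z_0$, it equals $Z$. Thus
$T$ is of type (D), by Lemma~\ref{lem:Z}.

Assume now the hypothesis of item 2. If a bounded net in $Z_0$ converges
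weak$^*$, then its first coordinates converge weakly in $X^{**}$. Their limit
lies in the closed subspace $X$. Hence $Z_0$ is weak$^*$ closed, again by the
Krein--\v{S}mulian Theorem, and so $Z_0=Z$. By item 1 of Lemma~\ref{lem:Z},
every pair monotonically related to $T$ lies in $X\times X^*$. By maximality
it lies in $\graph(T)$.
\end{proof}

\begin{theorem}\label{th:main}
Let $X$ be a Banach space whose dual is isomorphic to a subspace of an
L-embedded space. The following are equivalent.
\begin{enumerate}
\item Every maximal monotone linear operator from $X$ to $X^*$ is of type (D).
\item $X$ has no quotient isomorphic to $c_0$.
\item $X$ is a Grothendieck space.
\item For every densely defined monotone linear operator $T$ from $X$ to
$X^*$, the set
\[
\{Tx\;|\;x\in\dom(T),\ \|x\|\leq1,\ \|Tx\|\leq1\}
\]
is relatively weakly compact.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{pro:quot} and Lemma~\ref{lem:gossez}, each of items 1 and
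4 implies item 2. By (F2) and (F3), item 2 implies item 3. Item 3 implies item
4 by Theorem~\ref{th:wc}, applied to the coordinate projections of the closure
of $\graph(T)$.

It remains to show that item 3 implies item 1. Let $T$ be a maximal monotone
linear operator, and keep the notation of this section. The domain of $T$ is
dense, so $P$ has dense range. By Theorem~\ref{th:wc}, $Q$ is weakly compact,
and hence so is $Q^*$. The operator $R^*$ is weakly compact because $H$ is
reflexive. As $(x^{**},x^*,h)$ runs over the unit ball of $Z$, the vectors
\[
P^*x^*=R^*h-Q^*x^{**}
\]
therefore form a relatively weakly compact subset of $E^*$. By
Lemma~\ref{lem:taub}, the vectors $x^*$ form a relatively weakly compact
subset of $X^*$. Item 1 of Lemma~\ref{lem:crit} shows that $T$ is of type (D).
\end{proof}

Exchanging the two coordinates gives a result on the spaces where the first
counterexamples were found.

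\begin{theorem}\label{th:range}
Suppose that $X^*$ is a Grothendieck space and that $X^{**}$ is L-embeddable,
as is the case for $\ell^1$, $L^1[0,1]$ and preduals of von Neumann algebras.
Then every maximal monotone linear relation $T:X\tos X^*$ with norm dense
range is of type (D), and its graph is maximal monotone in
$X^{**}\times X^*$.
\end{theorem}

\begin{proof}
This time $Q:E\to X^*$ has dense range. Apply Theorem~\ref{th:wc} to the space
$X^*$ and the operators $Q:E\to X^*$ and $P:E\to X\subset X^{**}$. It shows
that $P$ is weakly compact, and hence so is $P^*$. As $(x^{**},x^*,h)$ runs
over the unit ball of $Z$, the vectors $Q^*x^{**}=R^*h-P^*x^*$ form a
relatively weakly compact set. By Lemma~\ref{lem:taub}, applied to $Q$, so do
the vectors $x^{**}$. Now use item 2 of Lemma~\ref{lem:crit}.
\end{proof}

We finish with the cases of Theorem~\ref{th:main} that concern classical
spaces.

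\begin{corollary}\label{cor:classical}
A $C(K)$ space or a $C^*$-algebra is linearly of type (D) if and only if it
contains no complemented copy of $c_0$. The spaces $\ell^\infty$,
$\ell^\infty/c_0$, $L^\infty[0,1]$ and all von Neumann algebras are linearly
of type (D).
\end{corollary}

\begin{proof}
All these spaces have L-embedded duals, and those in the second statement are
Grothendieck spaces. So the second statement follows from
Theorem~\ref{th:main}. The same theorem shows that a complemented copy of
$c_0$, being a quotient, is an obstruction.

Conversely, let $X$ be a $C(K)$ space or a $C^*$-algebra which is not linearly
of type (D). Then $X$ is not a Grothendieck space, so there is a non-weakly
compact bounded operator $A:X\to c_0$, linear over the scalar field of $X$.
The space $X$ has Pe{\l}czy\'nski's property (V), that is, each non-weakly
compact operator on $X$ is an isomorphism on some copy of $c_0$;
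see~\cite{Pf94,GK}. Let $Y\subset X$ be such a copy for $A$. By Sobczyk's
Theorem there is a bounded projection $\Pi$ of $c_0$ onto $A(Y)$. Then
$(A|_Y)^{-1}\Pi A$ is a bounded projection of $X$ onto $Y$.
\end{proof}

Bauschke, Borwein, Wang and Yao~\cite{BBWY2} proved that a closed monotone
linear relation is maximal monotone of type (D) if and only if its adjoint is
monotone. Together with Theorem~\ref{th:main}, this shows that for densely
defined operators on the spaces above, the Br\'ezis--Browder criterion holds
just as it does in reflexive spaces.

\begin{corollary}
Let $X$ be a Grothendieck space with L-embeddable dual. A closed, densely
defined, monotone linear operator $T$ from $X$ to $X^*$ is maximal monotone if
and only if $\inner{T^*x^{**}}{x^{**}}\geq0$ for all
$x^{**}\in\dom(T^*)\subset X^{**}$.
\end{corollary}

\end{document}
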